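\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ub}{\bar{\mathbf{u}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ob}{\bar{\boldsymbol{\omega}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bounds on spectra and amplitude of velocity fluctuations
in turbulent convection.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact inequality between the heat transport and the velocity and
temperature increments at a single scale is derived from the Boussinesq
equations in a closed cell with rigid walls. Combined with the measured laws
for the Nusselt and Reynolds numbers, it shows that the Bolgiano-Obukhov
scaling can hold throughout the cell only over a bounded range of scales.
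In a layer with $Nu\gg Pr$, such scaling cannot extend below the Bolgiano
length. The same method bounds the Reynolds number of every stationary state
from below. At large $Pr$ the bound is $Re\gtrsim Ra^{1/4}(Nu-1)^{1/2}/Pr$,
and narrow rolls attain it up to a constant.
\end{abstract}

\maketitle

Two spectral laws have competed in turbulent convection for more than thirty
years. If the temperature is carried passively, its spectrum and that of the
velocity both follow the Kolmogorov law $k^{-5/3}$. If buoyancy balances
inertia at every scale, the velocity, temperature and cross spectra follow the
Bolgiano-Obukhov (BO) laws $k^{-11/5}$, $k^{-7/5}$ and $k^{-9/5}$ \cite{bo}.

Ashkenazi and Steinberg \cite{as} measured these three spectra, in the
frequency domain, in a box of near-critical $SF_6$. Their indices
$-2.4\pm0.2$, $-1.45\pm0.1$ and $-1.85\pm0.1$ favour BO. They also found
Gaussian velocity statistics and a Reynolds number $Re\propto Ra^{0.43\pm0.02}$,
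except at the Prandtl number $Pr=190$, where the exponent was 0.34. Later work
is divided \cite{lx}. BO scaling has been reported at large scales and near the
plates \cite{kunnen}, while simulations of the bulk support the Kolmogorov law
\cite{kumar}. The theoretical limits on BO are phenomenological. Since buoyancy
supplies kinetic energy, a BO range needs an inverse energy flux
\cite{lf,kumar}, and dimensional analysis confines it to scales above the
Bolgiano length $L_B$ \cite{chilla}.

Without walls, Onsager's theorem makes such energy arguments rigorous
\cite{cet,de}. In a real cell the energy can also be dissipated in boundary
layers. The closest theorems for bounded domains \cite{dn} concern unforced
flows in the limit of zero viscosity. They require bounds on the pressure near
the wall, and either continuity of the velocity or small dissipation there.

A second open problem is the amplitude of the fluctuations. The energy balance
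bounds $Re$ from above \cite{tilgner}. From below, the only general estimate
known to us is $Re\,Pr\ge2(Nu-1)$, where $Nu$ is the Nusselt number. It follows
from the boundedness of the temperature, and its scaling is optimal among
incompressible flows \cite{dt}.

In this Letter we prove three results. The first, Eq.~(\ref{main}), holds at
each scale and at finite $Ra$ in a closed cell. It involves the boundary layers
only through a bound on their mean speed, and it excludes BO as a cell-wide
asymptotic law under the measured scaling of $Nu$ and $Re$. The second,
Eq.~(\ref{LB}), establishes $L_B$ as a lower limit of the BO range between
rigid plates. The third, Eq.~(\ref{Re}), is an unconditional lower bound on
$Re$. We use the filtering identity of Ref.~\cite{cet}, a solenoidal wall
correction in the spirit of Kato \cite{kato}, and, as in Ref.~\cite{df},
a smooth test field in the momentum equation.

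We consider the Boussinesq equations
\begin{gather}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p=b\,\mathbf{e}_3+\nu\nabla^2\bu,
\qquad\nabla\cdot\bu=0,\nonumber\\
\partial_tb+\bu\cdot\nabla b=\kappa\nabla^2b,
\end{gather}
with buoyancy $b=\alpha g(T-T_{top})$, and write $z=x_3$, $w=u_3$. The plates
are rigid, with $b=B$ at $z=0$ and $b=0$ at $z=L$. Thus $Ra=BL^3/\nu\kappa$ and
$Pr=\nu/\kappa$. Each horizontal direction is either periodic, with any period,
or bounded by rigid insulating walls at least $L/2$ apart. This includes the
box of Ref.~\cite{as}. The word ``walls'' will include the plates.

Brackets denote the average over the volume and over a stationary ensemble of
finite-energy (Leray-Hopf) solutions with $0\le b\le B$. Smoothness is not
assumed. We put $\|f\|_p=\av{|f|^p}^{1/p}$, and $\av{\cdot}_z$ is the average on
a horizontal plane. The sign $\lesssim$ means inequality up to an absolute
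constant, and $c$, $C$ are such constants. Where a hypothesis contains a
prefactor $A$, the constants may depend on $A$. The temperature equation gives
the standard relations \cite{ss}
\begin{gather}
\av{wb}_z-\kappa\partial_z\av{b}_z=\kappa B\,Nu/L,\label{flux}\\
\eps\equiv\av{wb}=\frac{\kappa B}{L}(Nu-1),\quad
\eps_b\equiv\kappa\av{|\nabla b|^2}=\frac{\kappa B^2}{L^2}Nu .\nonumber
\end{gather}
The power input $\eps$ satisfies $\nu\av{|\nabla\bu|^2}\le\eps$, with equality
for smooth flows.

Fix a scale $s\le L/20$. Let $\Lambda$ be the zone within $4s$ of the walls,
whose volume fraction is of order $s/L$. Let $V$ be any speed such that the
mean of $|\bu|^3$ over $\Lambda$ is at most $V^3$, and put $\tau=s/V$. We use
increments $\delta f=f(\bx+\bh,t+t')-f(\bx,t)$ with $|\bh|\le8s$ and
$|t'|\le2\tau$. Time lags are included, so the Taylor hypothesis is not needed.

For the velocity, set $\delta\bu=0$ unless both points are in the fluid and at
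least $s$ from all walls. Let $S$ be the supremum of $\|\delta\bu\|_3$ over
$(\bh,t')$, and $S_w$ the same quantity with the average taken over
$\bx\in\Lambda$. For the buoyancy, set $\delta b=0$ unless both points are in
the fluid and at least $s$ from the plates. Let $\Theta$ be the supremum of the
rms of $\delta b$, averaged over the cell or over $\Lambda$, whichever is
larger. Boundary layers thinner than $s$ on the plates enter none of $S$, $S_w$
and $\Theta$. The first result is that
\emph{every stationary state with $Nu\ge2$ obeys}
\begin{equation}
\eps\lesssim\frac{S^3}{s}+\frac{\nu S^2}{s^2}+S\Theta
+\frac VL\Big[\Big(V+\frac\nu s\Big)S_w+s\Theta\Big].
\label{main}
\end{equation}
The first three terms bound the cascade, the dissipation at scales above $s$,
and the buoyant input at scales below $s$. The bracket accounts for the walls.

To prove it we construct a solenoidal field that equals the filtered velocity
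in the interior and vanishes near the walls. Extend $\bu$ by zero outside the
cell. An overbar denotes convolution with $G=G_s(\bx)G_\tau(t)$. The factors
are smooth, even, nonnegative kernels of fixed shape and unit mass, supported
in $|\bx|\le s$ and $|t|\le\tau$.

In each direction with walls, choose a smooth cutoff $\chi_j(x_j)$ that
vanishes outside the cell and within $2s$ of the walls, equals one beyond $3s$,
and is monotone in between. It can be taken with $|\chi_j'|\lesssim s^{-1}$
and $|\chi_j''|\lesssim s^{-2}$. Define
\begin{equation}
Y_jf=\chi_jf+\chi_j'\int^{x_j}f\,dx_j ,
\end{equation}
where the integral starts from infinity behind the nearer wall. In a periodic
direction put $\chi_j=1$ and $Y_j=1$. Then
$Y_j\partial_jf=\partial_j(\chi_jf)$ for functions that vanish far behind the
walls. With $i,j,k$ distinct, set
\begin{equation}
v_i=\chi_iY_jY_k\bar u_i .
\label{v}
\end{equation}
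Operators in different directions commute, so
$\nabla\cdot\bv=Y_1Y_2Y_3\nabla\cdot\ub=0$.

Write $\bv=\chi\ub+\bq$ with $\chi=\chi_1\chi_2\chi_3$. The correction $\bq$ is
supported in the shell $\Sigma$ where the distance to the nearest wall lies
between $2s$ and $3s$. Each term of $\bq$ is a bounded multiple of an average
of $\ub$ over a segment or rectangle of size at most $4s$ reaching behind a
wall. It therefore involves $\bu$ only in $\Lambda$. A derivative, whether it
acts on a cutoff or on the filter, costs a factor $1/s$. Hence, for $p\ge1$,
\begin{gather}
\|\bq\|_p+s\|\nabla\bq\|_p+\|\ub1_\Sigma\|_p\lesssim\|\bu1_\Lambda\|_p,
\label{q}\\
\|\bv\|_p+s\|\nabla\bv\|_p\lesssim\|\bu\|_p .\label{vb}
\end{gather}
We also need the adjoint $Y_j^*=\chi_j+K_j$. Here $K_jf(x_j)$ is the integral
of $|\chi_j'|f$ over the interval between $x_j$ and the middle of the cell.
The kernel of $K_j$ is nonnegative and has total mass $1-\chi_j$.

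At distances larger than $s$ from the walls the filtered equation is
\[
\partial_t\ub+\ob\times\ub+\nabla\cdot R+\nabla P
=\bar b\,\mathbf{e}_3+\nu\nabla^2\ub ,
\]
where $\ob=\nabla\times\ub$, $P=\bar p+|\ub|^2/2$, $R_{ij}=R(u_i,u_j)$, and
\cite{cet}
\begin{equation}
R(f,g)\equiv\overline{fg}-\bar f\bar g
=\int G\,\delta f\,\delta g-\int G\,\delta f\int G\,\delta g .
\label{R}
\end{equation}
Multiply by $\bv$ and average. The gradient drops out,
$\chi\ub\cdot(\ob\times\ub)$ vanishes, and $\chi\ub\cdot\partial_t\ub$ has zero
mean. This leaves the identity
\begin{equation}
\av{v_3\bar b}=\av{\bq\cdot(\partial_t\ub+\ob\times\ub)}
-\av{R:\nabla\bv}+\nu\av{\nabla\ub:\nabla\bv}.
\label{id}
\end{equation}

We bound its right side by H\"older's inequality. Derivatives of $G$ have zero
integral, so $\nabla\ub$ and $\partial_t\ub$ are averages of increments divided
by $s$ and $\tau$. On the support of $\chi$ the field $\nabla\ub$ is therefore
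$\lesssim S/s$ in $L^3$, and $R\lesssim S^2$ in $L^{3/2}$. The part
$\chi\nabla\ub$ of $\nabla\bv$ thus contributes $\lesssim S^3/s+\nu S^2/s^2$.

All other contributions come from $\Sigma$. In cubic means normalized by the
volume of $\Lambda$, we have there
\begin{gather*}
\bq,\ \ub\lesssim V,\qquad \nabla\bv-\chi\nabla\ub\lesssim V/s,\\
\nabla\ub\lesssim S_w/s,\qquad\partial_t\ub\lesssim VS_w/s .
\end{gather*}
In the corresponding $L^{3/2}$ norm, $R\lesssim S_w^2$, and also
$R\lesssim VS_w$ if one increment in Eq.~(\ref{R}) is bounded by $V$.
Multiplying by the volume fraction $s/L$, we obtain
\begin{equation}
\av{v_3\bar b}\lesssim\frac{S^3}{s}+\frac{\nu S^2}{s^2}
+\frac VL\Big(V+\frac\nu s\Big)S_w .
\label{upper}
\end{equation}

It remains to show that $\av{v_3\bar b}$ captures a fixed part of $\eps$.
Multiply Eq.~(\ref{flux}) by $\bar\chi_3$ and integrate by parts. Since
$0\le b\le B$, $s\le L/20$ and $Nu\ge2$,
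\begin{equation}
\av{\bar\chi_3wb}\ge\frac{\kappa B}{L}
\Big[\Big(1-\frac{6s}{L}\Big)Nu-1\Big]\ge0.4\,\eps .
\label{lower}
\end{equation}
Next, $\av{\chi\bar w\bar b}=\av{\bar\chi wb}-\av{\chi R(w,b)}$. Moreover
$\av{q_3\bar b}=\av{w\,\mathcal Kb}$, where
\[
\mathcal Kb=G*\big[\chi_3(K_1\chi_2+\chi_1K_2+K_1K_2)\,\bar b\,\big].
\]
The kernel $m(\bx,t;\bh,t')$ of $\mathcal K$ is nonnegative, is
$\lesssim1/(s^3\tau)$, and has total mass $\bar\chi_3-\bar\chi$. For $\bx$ in
the cell it vanishes unless $\bx\in\Lambda$, $|\bh|\le8s$, $|t'|\le2\tau$, and
both points are in the fluid at least $s$ from the plates. Consequently
\begin{equation}
\av{\bar\chi_3wb}-\av{v_3\bar b}
=\av{\chi R(w,b)}-\Big\langle w\int m\,\delta b\Big\rangle .
\label{diff}
\end{equation}
The first term on the right is $\lesssim S\Theta$. The second is
$\lesssim(s/L)V\Theta$, and is absent without side walls. Equations
(\ref{upper})--(\ref{diff}) prove Eq.~(\ref{main}).

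To apply it, introduce the wall Reynolds number $Re_w=VL/\nu$ and the reduced
power
\[
D=\eps L/V^3=Ra\,(Nu-1)/(Pr^2Re_w^3).
\]
This comparison of $\eps$ with $V^3/L$ is familiar from scaling theory
\cite{gl}. Assume that $\Theta\le AV^2/L$, so that the buoyancy increments do
not exceed the large-scale inertia. Both phenomenologies satisfy this. Then
\emph{at every scale with
$\max\{(\nu^3/\eps)^{1/4},\nu/V\}\le s\le cL\min\{1,D^2\}$,}
\begin{equation}
S\ge c\,(\eps s)^{1/3}\quad\text{\emph{or}}\quad S_w\ge c\,DV .
\label{alt}
\end{equation}
Indeed, the upper limit on $s$ makes the last term of Eq.~(\ref{main}) a small
fraction of $\eps$, so one of the others is $\gtrsim\eps$. The first gives
$S\gtrsim(\eps s)^{1/3}$. So does the second, because $s\ge(\nu^3/\eps)^{1/4}$.
The third gives $S\gtrsim DV\ge(\eps s)^{1/3}$. The remaining one gives
$S_w\gtrsim DV$, because $\nu/s\le V$. Thus either the interior is at least as
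rough as Kolmogorov turbulence, or the increments near the walls exceed a level
independent of $s$.

Suppose now that the BO bounds $S,S_w\le AV(s/L)^{3/5}$ and $\Theta\le AV^2/L$
hold, with one value of $V$, for all $s_0\le s\le L/20$. This covers the
velocity spectrum $k^{-11/5}$ and all steeper ones. When the increments at each
point are Gaussian, as found at the probe in Ref.~\cite{as}, it is enough to
bound their second moments uniformly in position. Equation (\ref{main}) gives
$D\lesssim(s/L)^{3/5}+Re_w^{-1}(s/L)^{-4/5}$. For $Re_w\ge100$ we may choose
$s=\max\{s_0,L\,Re_w^{-5/7}\}$, and find
\begin{equation}
D\lesssim(s_0/L)^{3/5}+Re_w^{-3/7}.
\label{range}
\end{equation}

Let $Nu\propto Ra^\beta$ and $Re_w\propto Ra^\gamma$, so that
$D\propto Ra^{1+\beta-3\gamma}$. The classical values $\beta=2/7$, $\gamma=3/7$
\cite{castaing} make $D$ constant. So do, within errors, the values
$\beta\approx0.3$, $\gamma\approx0.43$ measured in the $SF_6$ cell
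\cite{as,as2}, provided the speed near the walls scales like the measured
velocity. Equation (\ref{range}) then forces $s_0\ge cL$ at large $Ra$:
\emph{a cell-wide BO range cannot widen indefinitely.}

A weaker conclusion survives sizeable errors in the exponents. If the range
reached the laminar boundary layer thickness $L\,Re_w^{-1/2}$,
Eq.~(\ref{range}) would require $1+\beta\le2.7\gamma$. This means
$\gamma\ge0.48$ for $\beta=0.3$, and it fails even for $\beta=0.27$,
$\gamma=0.45$.

The second result needs no measured law for $Re$. Let both horizontal
directions be periodic, let $Nu\ge2$, and take the BO amplitude
$V=A\eps_b^{1/5}L^{3/5}$. Assume at a scale $s\le L/20$ that
\begin{equation}
S,S_w\le A\eps_b^{1/5}s^{3/5},\qquad\Theta\le A\eps_b^{2/5}s^{1/5}.
\label{H1}
\end{equation}
Assume also that on every horizontal plane, including those near the plates,
\begin{equation}
\av{|\bu|^3}_z^{1/3}\le V,\qquad
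\av{|\delta\bu|^3}_z^{1/3}\le V(r/L)^{3/5}
\label{H2}
\end{equation}
for all $s\le r\le L$. In Eq.~(\ref{H2}) the increments are horizontal, with
$|\bh|\le r$ and $|t'|\le r/V$, and no pairs are omitted. Vertical gradients in
the boundary layers remain unrestricted. \emph{Then, with
$L_B=\eps^{5/4}\eps_b^{-3/4}$,}
\begin{equation}
1\lesssim\Big(\frac{s}{L_B}\Big)^{4/5}
+\frac{Pr}{Nu}\Big(\frac{L_B}{s}\Big)^{4/5}.
\label{LB}
\end{equation}
If $L_B\le L$ and $Nu\ge C\,Pr$, this inequality fails at $s=cL_B$. The BO
bounds therefore cannot hold down to that scale. In particular, they can hold
at all scales only if $Nu\lesssim\max\{1,Pr\}$.

For the proof we sharpen the wall terms in Eq.~(\ref{id}). Now
$\bq=(\chi_3'\bM,0)$, where $\bM=\int^z\ub_h\,dz$ and
$\nabla_h\cdot\bM=-\bar w$. The subscript $h$ marks horizontal components.
Integration by parts gives
\begin{multline}
\av{\bq\cdot(\partial_t\ub+\ob\times\ub)}
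=\av{\bq\cdot\partial_t\ub}
+\av{(\partial_z\bq\cdot\ub_h)\nabla_h\cdot\bM}\\
-\av{\nabla_h\bq:(\ub_h\ub_h-\tfrac12|\ub|^2I)} .
\label{wall}
\end{multline}
Let $\partial$ be one of $\partial_1$, $\partial_2$, $V^{-1}\partial_t$. At a
fixed height in $\Sigma$, each term is a sum of expressions
$\av{f\,\partial g}_z$. Here $g$ is a component of $\ub$, $\bq$, $\bM/s$ or
$s\,\partial_z\bq$, and $f$ is either a product of two such fields or one of
them times $V$.

These four fields are superpositions of translates of $\ub$ with bounded total
weight. They inherit the bounds (\ref{H2}), and the filter gives
$\partial g\lesssim V(s/L)^{3/5}/s$ in $L^3$ on the plane. In $L^{3/2}$, the
field $f$ is $\lesssim V^2$ and its increments are $\lesssim V^2(r/L)^{3/5}$.
Let $f_n,g_n$ be $f,g$ filtered horizontally and in time over $r_n=2^ns$ and
$r_n/V$, for $n\ge0$ and $r_n\le L$. Put $f_{-1}=f$, $g_{-1}=g$. Then
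\begin{multline*}
\av{f_{n-1}\partial g_{n-1}}_z-\av{f_n\partial g_n}_z\\
=\av{(f_{n-1}-f_n)\partial g_{n-1}}_z-\av{(g_{n-1}-g_n)\partial f_n}_z ,
\end{multline*}
which is $\lesssim V^3(r_n/L)^{6/5}/r_n$ in modulus. The exponent $6/5$ exceeds
one, so these terms sum to $\lesssim V^3/L$. At the last level $r_n>L/2$, and
$|\av{f_n\partial g_n}_z|\lesssim V^3/L$ as well. Hence the expression
(\ref{wall}) is $\lesssim(s/L)V^3/L$.

The stress term in $\Sigma$ is $\lesssim VS_w^2/L$, by the estimate
$R\lesssim S_w^2$. Keeping the other estimates and using Eq.~(\ref{H1}), we get
\begin{align*}
\eps&\lesssim\frac{S^3}{s}+\frac{\nu S^2}{s^2}+S\Theta
+\frac{sV^3}{L^2}+\frac{VS_w^2}{L}+\frac{\nu VS_w}{sL}\\
&\lesssim\eps_b^{3/5}s^{4/5}+\nu\,\eps_b^{2/5}s^{-4/5}.
\end{align*}
Dividing by $\eps$ gives Eq.~(\ref{LB}), since
$\nu\eps_b/\eps^2=Pr\,Nu/(Nu-1)^2\le4Pr/Nu$.

We turn to the amplitude of the velocity, again in any of the cells considered
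above. Let $U=\|\bu\|_2$ and $Re=UL/\nu$, and let $F=\av{|\bu|^4}/U^4$ be the
flatness. No scaling hypothesis is made. The third result is that
\emph{every stationary state with $Nu>1$ obeys}
\begin{equation}
Re\ge c\,\frac{Ra^{1/4}(Nu-1)^{1/2}}{Pr}
\Big(1+\frac{\sqrt{F\,Nu}}{Pr}\Big)^{-1/4}.
\label{Re}
\end{equation}

In the proof we may assume $F<\infty$, and we use units with $L=\kappa=1$. Put
$N=Nu-1$ and $\theta=b/B-(1-z)$. Then $\theta$ vanishes on the plates, and
\begin{equation}
\partial_t\theta=-\bu\cdot\nabla\theta+w+\nabla^2\theta,\quad
\av{w\theta}=\av{|\nabla\theta|^2}=N .
\label{theta}
\end{equation}
Poincar\'e's inequality gives $N^{1/2}\le U/\pi$. We take the field (\ref{v})
with new filter widths
\[
s=\frac{aN^{1/2}}{U},\qquad
\tau=\frac{a^2}{U^2}\min\{N,(N/F)^{1/2}\},
\]
where $a$ is a small absolute constant. In particular $s\le1/20$.

Moving the filters from one factor to the other, we have
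$\av{v_3\bar\theta}=\av{W\tilde\theta}$, with
\[
W=G_s*(\chi_3Y_1Y_2\,G_s*w),\qquad\tilde\theta=G_\tau*G_\tau*\theta .
\]
The field $W$ vanishes near the walls and obeys the bounds (\ref{vb}). The
adjoint of the map $w\mapsto W$ has a nonnegative kernel $m_0\lesssim s^{-3}$ of
range $8s$ and mass $\bar\chi_3$. Therefore
\[
N-\av{W\theta}=\av{w(1-\bar\chi_3)\theta}
-\Big\langle w\int m_0\,\delta\theta\Big\rangle ,
\]
where the increments are purely spatial and join two points of the fluid.
The factor $1-\bar\chi_3$ vanishes beyond $4s$ from the plates, so
$\|(1-\bar\chi_3)\theta\|_2\lesssim s\|\nabla\theta\|_2$. The cell is convex, so
$\|\delta\theta\|_2\le|\bh|\,\|\nabla\theta\|_2$. Thus
\[
|N-\av{W\theta}|\lesssim sUN^{1/2}=aN .
\]
Next we write $\theta-\tilde\theta$ as an average of time integrals of
Eq.~(\ref{theta}) over intervals no longer than $2\tau$. Integrating the
diffusion term by parts, we obtain
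\[
|\av{W(\theta-\tilde\theta)}|\lesssim
\tau\big[(FN)^{1/2}U^2+U^2+UN^{1/2}/s\big]\lesssim aN .
\]
For small enough $a$ it follows that $\av{v_3\bar\theta}\ge N/2$.

The conduction profile does no work on the solenoidal field $\bv$, and
$B=Ra\,Pr$, $\nu=Pr$ in these units. The filtered momentum equation and
Eq.~(\ref{vb}) give
\begin{align*}
Ra\,Pr\av{v_3\bar\theta}
&=\av{\bv\cdot\partial_t\ub}-\av{\overline{\bu\bu}:\nabla\bv}
+Pr\av{\nabla\ub:\nabla\bv}\\
&\lesssim U^2/\tau+F^{1/2}U^3/s+Pr\,U^2/s^2 .
\end{align*}
Inserting $s$ and $\tau$, and using $F\ge1$, we find
\begin{equation}
Ra\,N^2\lesssim U^4\big(1+\sqrt{F\,Nu}/Pr\big).
\label{U4}
\end{equation}
This is Eq.~(\ref{Re}), since $U=Re\,Pr$.

The leading factor in Eq.~(\ref{Re}) cannot be improved. Between rigid plates,
for every $Pr$ and every wavenumber $k$, mirror-symmetric steady rolls
bifurcate from the conducting state at the neutral Rayleigh number $Ra_c(k)$
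\cite{rab}. At large $k$ this number is of order $k^4$ \cite{chandra}. Such
rolls have no mean flow, so Poincar\'e's inequality in the horizontal direction
gives $U^2\le\av{|\nabla\bu|^2}/k^2=Ra\,N/k^2$. Near the neutral curve they
therefore satisfy $U^4\lesssim Ra\,N^2$, at arbitrarily large $Ra$. The same
argument applies to any such roll with $k\ge c\,Ra^{1/4}$, however large its
$Nu$. Strongly nonlinear rolls of this width are described in Ref.~\cite{bb}.
We do not know whether the term containing $F$ is optimal.

Suppose that $F$ stays bounded, as Gaussian statistics suggest, and that
$Nu\propto Ra^\beta$ with $\beta>0$. By Eq.~(\ref{Re}), the exponent of $Re$ at
fixed $Pr$ is at least $1/4+3\beta/8$. In the regime $Nu\lesssim Pr^2$ the lower
bound grows with the exponent $1/4+\beta/2$. For $\beta=0.3$ these values are
0.36 and 0.40, whereas the elementary bound gives only 0.30. The exponent 0.43
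of Ref.~\cite{as} lies just above them. The exponent 0.34 found at $Pr=190$
cannot describe the cell-averaged velocity at large $Ra$.

Thus the BO spectra and the accompanying laws for $Nu$ and $Re$ cannot all be
asymptotic properties of the whole cell. The inequalities do not contradict the
data of Ref.~\cite{as}, which concern one velocity component at one point over
a finite range, and we have not evaluated the constants. Nor do they exclude a
BO range confined to the core. In that case Eq.~(\ref{alt}) requires increments
of at least $cDV$ near the walls. Measuring the increments at several distances
from a wall would show which of the two alternatives is realized.

\end{document}
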